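# Ground states of $2d$ $\pm J$ Ising spin glasses via annealed Fokker-Planck sampling: polynomial time does not suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze stationary Fokker-Planck sampling, and with it heat-bath simulated annealing, for the $\pm J$ spin glass on the square lattice. Earlier simulations at fixed diffusion constant $D$ suggested an exponential running time and an optimal value $D\approx0.4$. We prove exponential running time at every fixed $D$, and then allow $D$ to decrease during the run. For typical bonds and a random start, every gradual cooling schedule of polynomial length misses the ground states with probability tending to one, even if it is tuned to the system size. The residual energy decays more slowly than any power of the running time. For size-independent schedules we find a necessary and sufficient condition for convergence to the ground state energy per spin. It excludes $D=c/\ln t$ for every $c$.

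## 1. Introduction

Optimization heuristics such as simulated annealing [1] are often tested on planar spin glasses, whose ground states (GSs) can be computed exactly [2]. Melchert and Hartmann [3] carried out such a test for the stationary Fokker-Planck (SFP) sampler of Berrones [4], using the $\pm J$ model on lattices of side $L\le24$. Their data indicated an exponentially growing effort. They found the best performance near $D=0.4$ and asked whether this value is tied to a percolation threshold.

The natural remedy is to lower $D$ during the run, and the evidence on its effect is mixed. Grest, Soukoulis and Levin [5] reported a residual energy that decays as a power of the cooling rate. Rubin, Xu and Sandvik [6] inferred a polynomial annealing time, about $L^{10.3}$, for the energy of the $\pm J$ model. Huse and Fisher [7] argued heuristically for logarithmic decay in disordered systems, and recent simulations of a related ensemble show exponential times [8].

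Rigorous results concern a fixed finite state space [9, 10] or other optimization problems (see [11] and its references). For the $\pm J$ model at zero or rapidly vanishing temperature, they concern how often individual spins flip [12, 13]. We know of no earlier superpolynomial lower bound for annealing typical $\pm J$ instances from a random start.

Here we prove such a bound. Rare regions are a familiar cause of slow relaxation [14]. If the bonds differ in strength, strong bonds protect such a region from its surroundings [15]. The $\pm J$ model has no such protection, because every finite cluster has a spin with at least half of its bonds leading outside. Energy released elsewhere might therefore undo any local trap.

We overcome this by surrounding a trap with the chessboard frustration pattern of [16], in which every excitation can be dissipated. The loss of free energy limits the total dissipation, an idea going back to Holley [17] (see also [18]). Bounding unwanted moves by the energy-lowering flips that they make possible follows [12].

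Section 2 fixes the model and section 3 the algorithm. Section 4 states and proves the results, and section 5 discusses their scope.

## 2. Model

We consider $N=L\times L$ spins $\sigma_i=\pm1$, with $L$ even, and the Hamiltonian
$$H(\sigma)=-\sum_{\langle i,j\rangle}J_{ij}\sigma_i\sigma_j .$$
The bonds $J_{ij}=\pm1$ are independent and unbiased. The lattice is periodic in one or both directions, and $E_{\rm GS}=\min H$.

On the dual lattice, plaquettes are *vertices*, bonds are *edges* and spins are *faces*. Let $F$ be the set of edges whose bonds are unsatisfied, so that $H=2|F|+\text{const}$. Degrees always refer to $F$. A vertex has odd degree exactly if its plaquette is frustrated.

Flipping a spin toggles the four edges of its face. The flip is a *tie flip* if two of these edges are in $F$. The face is *unstable* if at least three are.

## 3. Algorithm

As in [3], the variables $x_i$ take $m\ge2$ equally spaced values from $-1$ to $1$, with cost function
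$$V(x)=-\sum_{\langle i,j\rangle}J_{ij}x_ix_j+\lambda\sum_i(1-x_i^2),\qquad\lambda>0 .$$
Its minimum is $E_{\rm GS}$. Spins are read off as $\sigma_i=\operatorname{sgn}x_i$, with $\operatorname{sgn}0=1$.

An SFP update draws $x_i$ from the solution of $Dp'+p\,\partial_iV=0$. We use the exact solution on the mesh,
$$p(x_i)\propto\exp\{[h_ix_i-\lambda(1-x_i^2)]/D\},\qquad h_i=\sum_jJ_{ij}x_j,\tag{1}$$
and sample it by inverting its cumulative distribution at a uniform random number $U$. For $m=2$ this is the Ising heat bath at temperature $D$.

The start is uniformly random. Step $t=1,2,\dots$ updates all sites of one sublattice, in a fixed order, at $D=D_t$. The sublattices alternate, so two steps form a sweep. A *schedule* is a positive non-increasing sequence $D_t$ that is constant within each sweep.

A value of $x_i$ is *optimal* if it maximizes (1). The optimal value is $\operatorname{sgn}h_i$ if $h_i\ne0$, and both $\pm1$ are optimal if $h_i=0$. Every other value costs at least some $\delta=\delta(m,\lambda)>0$ more. Thus each optimal value has probability at least $1/m$, and the other values together have probability at most
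$$\varepsilon_t=me^{-\delta/D_t}.$$
We call an update a *relaxation* if the value that it **replaces** is not optimal.

For given bonds, the residual energy is $e_L(t)=\langle H(\sigma(t))-E_{\rm GS}\rangle/N$. For a schedule independent of $L$, we write $e(t)$ for the limit of its bond average as $L\to\infty$.

## 4. Results

Suppose that each $L$ has its own schedule, with an even number $\tau=\tau(L)$ of steps. We call these schedules *gradual* if, for all $b,d>0$,
$$\sum_{t\le\tau,\;D_t\le d}e^{-b/D_t}\to\infty\qquad(L\to\infty).\tag{2}$$
This holds for linear and power-law protocols, and whenever a continuous profile decreasing to zero is stretched over $\tau\to\infty$ steps. A prefix that satisfies (2) may be followed by arbitrary further cooling.

**Theorem 1.** *For gradual schedules the following hold.*

*(a) For every $\alpha>0$, the bond average of the final residual energy is at least $\tau^{-\alpha}$ for all large $L$.*

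*(b) If $\tau$ is bounded by a polynomial in $N$, the probability that any step ends in a GS tends to zero.*

**Theorem 2.** *For an infinite schedule independent of $L$, $e(t)\to0$ if and only if*
$$D_t\to0\qquad\text{and}\qquad\sum_te^{-b/D_t}=\infty\quad\text{for every }b>0.\tag{3}$$
*Otherwise $\liminf e(t)>0$.*

Below, the bonds are fixed unless stated otherwise. Positive constants $c,C$ may depend on $m$, $\lambda$ and the parameters of the trap, but not on $L$, the bonds or the schedule.

### 4.1. Dependence on the diffusion constant

We begin with the effect of thermal noise.

**Lemma 1.** *Let $p_t=e^{-8/D_t}/m$. For all bonds,*
$$P(\sigma(t)\text{ is a GS})\le e^{-3Np_t/16},\qquad e_L(t)\ge\tfrac32p_t .$$

*Proof.* Put $g_i=\sum_jJ_{ij}\sigma_j$ and $G=\sum_i|g_i|$, summed over the sublattice updated at step $t$. The lowest energy compatible with the other sublattice is $-G$. For random spins the mean of $G$ is $3N/4$, so $E_{\rm GS}\le-3N/4$.

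A GS therefore requires $g_i\neq0$ at $3N/16$ or more of the updated sites. Each of these independently takes the wrong sign with probability at least $p_t$, which gives the first bound. The conditional mean of $H-E_{\rm GS}$ is at least $(|E_{\rm GS}|-G)+2p_tG\ge2p_t|E_{\rm GS}|$, which gives the second. ∎

At every fixed $D$ the running time is thus exponential in $N$, as suggested in [3].

Next let $\mu_t$ be the law of $x(t)$ and $S_t$ its entropy. Define the excess free energy
$$f_t=\frac{\langle V\rangle_t-E_{\rm GS}+D_t(N\ln m-S_t)}{N}\ge0 .$$
For $t\ge2$ each variable differs from $\pm1$ with probability at most $\varepsilon_{t-1}\le CD_{t-1}$. Hence
$$|f_t-e_L(t)|\le CD_{t-1}.\tag{4}$$

Step $t$ replaces the conditional law of one sublattice by a product of the laws (1). The relative entropy $I_t=\mathrm{KL}(\mu_{t-1}\|\mu_t)$ therefore satisfies
$$D_tI_t=\langle V\rangle_{t-1}-\langle V\rangle_t+D_t(S_t-S_{t-1}).$$
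Since $D_t$ is non-increasing, so is $f_t$, and
$$\sum_{t>s}D_tI_t\le Nf_s,\qquad f_0\le4+\lambda.\tag{5}$$

For a box $\Lambda$, let $I_t(\Lambda)$ be the mean relative entropy of the old values in $\Lambda$ with respect to (1), conditional on the whole other sublattice. The reference law is a product, so $\sum_\Lambda I_t(\Lambda)\le I_t$ for disjoint boxes.

**Lemma 2.** *For every $\eta>0$ there are $b,d>0$ such that, for large $L$ and even $s$,*
$$\sum_{t\le s,\;D_t\le d}e^{-b/D_t}\ge1\quad\Longrightarrow\quad f_s\le\eta .$$

*Proof.* Cut the lattice into boxes $\Lambda$ with sides between $r$ and $2r$. Let $t$ be odd and $D=D_t=D_{t+1}\le1$. By Pinsker's inequality, the marginals of $\mu_t$ and $\mu_{t+1}$ on $\Lambda$ differ by at most $\sqrt{I_{t+1}(\Lambda)}$ in total variation. The first is invariant under updates of the interior sites of one sublattice, and the second under those of the other. So $j$ sweeps of the interior change the marginal of $\mu_t$ by at most $2j\sqrt{I_{t+1}(\Lambda)}$.

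One such sweep produces each interior configuration with probability at least $\rho=e^{-Cr^2/D}$. After $j=\lceil\rho^{-2}\rceil$ sweeps, the interior is within $e^{-1/\rho}\le D$ of its Boltzmann law given the rim of $\Lambda$. The mean energy of that law exceeds the conditional minimum by at most $D|\Lambda|\ln m$. Inserting a GS into all interiors gives $V\le E_{\rm GS}+CN/r$. Summing over boxes and using the Cauchy-Schwarz inequality yields
$$f_t\le C(1/r+D)+e^{Cr^2/D}\sqrt{I_{t+1}/N}.$$

Choose $r,d$ with $C(1/r+d)\le\eta/2$, and put $b=2Cr^2+1$. If $f_s>\eta$ and $d$ is small enough, every odd $t<s$ with $D_t\le d$ satisfies
$$D_{t+1}I_{t+1}\ge3(4+\lambda)Ne^{-b/D_t}.$$
Summing contradicts (5). ∎

For constant schedules, Lemma 2 and (4) give $\lim_{D\to0}\limsup_te(t)=0$. By Lemma 1, the constant $D$ that minimizes $e(t)$ must then tend to zero as $t$ grows. This optimum cannot be tied to a fixed positive percolation threshold.

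### 4.2. Construction of the traps

A trap has two integer parameters $k$ and $\ell$. Its size $a$ is an even number, chosen sufficiently large in terms of them. A dual vertex is *even* or *odd* according to the sum of its coordinates. Put
$$\Omega_r=[-a-r,a+r]\times[-a-1-r,a+1+r],\qquad R=4k+6 .$$
The corners of every $\Omega_r$ are odd, and the length of its boundary cycle $\partial\Omega_r$ is divisible by four.

The *core* $K$ is the set of spins inside $\partial\Omega_0$. At its centre lies a block $W$ of spins, of width $\ell$ and height $\ell+1$. A *trap* is the following choice of the bonds at the vertices of $\Omega_R$.

1. Each cycle $\partial\Omega_r$ with $1\le r\le R$ is cut at its even vertices into paths of two edges. Every second path is negative.
2. The $2\ell$ bonds across the top and bottom of $W$ are negative.
3. All other bonds are positive.

The frustrated vertices are then the four corners of $W$ and the even vertices of the *band* $\Omega_R\setminus\Omega_0$. Starting from all spins $+1$, flipping $W$ raises $H$ by $4$.

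Divide the lattice into cells of a fixed large side. Each cell has a trap at its centre independently and with positive probability. So for some $p>0$ there are at least $pN$ disjoint traps, with probability tending to one.

For an even vertex $v$, define the *excess* $\nu(v)=\deg v$ in $\Omega_0$ and $\nu(v)=\deg v-1$ in the band. Put
$$X_r=\sum_{v\in\Omega_r\text{ even}}\nu(v),\qquad Y=X_0 .$$
Every edge has exactly one even end. Flips inside $\partial\Omega_r$ therefore change $X_r$ and $|F|$ equally.

**Lemma 3.** *Let $v\in\Omega_{R-2}\setminus\Omega_0$ have degree three. Suppose that its two diagonal neighbours on the side of its middle edge lie in the band. Using only faces within distance two of $v$:*

*(i) at most one tie flip produces an unstable face;*

*(ii) at most two flips remove the excess at $v$ and raise no other excess.*

*Without the supposition, either (i) holds or one tie flip gives positive degree to an even vertex on $\partial\Omega_0$.*

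*Proof.* Take local coordinates with $v=(0,0)$ and edges to the left, right and up. Each of these arms continues, because the neighbours of $v$ have even degree. There are three cases.

- An arm turns towards another arm. Select the face between them.
- Both horizontal arms turn down. Select the two faces below them.
- The vertical arm and one horizontal arm, say the right one, continue straight. Put $v'=(1,1)$. If $v'$ is in the band, it has an edge. Select the face between $v$ and $v'$. If $v'$ has no edge on that face, also select the face above it or to its right, according as $v'$ has an edge up or to the right.

The boundary of the selection has two edges of $F$ at $v$ and at least one at each of its other even vertices. Flipping the selection proves (ii).

A single selected face is unstable. Two selected faces each have at least two edges in $F$, and their common edge is not in $F$. So either one is unstable, or a tie flip of one makes the other unstable. This proves (i).

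The only remaining possibility is $v'\in\Omega_0$ in the third case. Then the face between $v$ and $v'$ is unstable, or its tie flip gives $v'$ two edges. ∎

**Lemma 4.** *If $\sigma$ is not constant on $K$, then flips inside $\partial\Omega_6$ can lower $H$.*

*Proof.* Set all spins inside $\partial\Omega_4$ to $+1$, and remove the excess on $\partial\Omega_4$ by Lemma 3(ii). Now $X_4=2\ell$, and no excess outside $\Omega_4$ has grown. So $H$ has decreased unless we started with $Y\le2\ell$.

In that case, consider edge-disjoint paths in $F$ that start at the four corners of $W$. They cannot reach the band, so they pair the corners. The only pairing with at most $2\ell$ edges consists of the top and bottom of $W$. The unsatisfied bonds of $K$ are then exactly its negative bonds, and $\sigma$ is constant on $K$. ∎

Improvements in different traps add up. Hence each non-constant core contributes at least $2$ to $H-E_{\rm GS}$.

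Let $B_0$ be four times the number of vertices on or inside the boundary of $W$.

**Lemma 5.** *If $r\le R-5$, $X_r>B_0$ and $Y<a/2$, then at most $(Y+4)^2$ tie flips inside $\partial\Omega_{r+4}$ produce an unstable face there.*

*Proof.* We stop as soon as we meet an unstable face. Call a path in $F$ a *hook* if it consists of one step, then $j\ge1$ steps in one perpendicular direction, then the opposite of the first step. For $j=1$ it bounds an unstable face. For $j>1$, a tie flip at its first corner shortens it by one. So it suffices to find a hook. Any trail with two opposite steps contains one, between a closest such pair.

Since $X_r>B_0$, some even vertex of $\Omega_r$ outside $W$ has positive excess. By Lemma 3 we may assume, after at most one flip, that it lies in $\Omega_0$. Follow $F$ from it in both directions until the trail closes or both ends reach frustrated vertices. This trail has at most $Y+4$ edges.

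If it has no hook, it is a monotone path. Its ends cannot both be corners of $W$, since it leaves their bounding box. It is too short to join $W$ to the band, or to join opposite sides of $\Omega_0$. Its ends cannot lie beyond the same side, since it meets $\Omega_0$. Up to reflection, it therefore runs from a band vertex above $\Omega_0$ to one on the right of $\Omega_0$. Both lie in $\Omega_2$.

Tie flips at corners move it to the path that first runs right and then down. This path lies in the band and has at least four edges. So it has an interior even vertex $v$, necessarily of degree three.

- If $v$ is not the bend and its third edge points to the inner side of the path, there is a hook.
- If $v$ is not the bend and that edge points outwards, Lemma 3(i) applies.
- If $v$ is the bend, it is not the corner of $\Omega_1$, which is odd. All its diagonal neighbours lie in the band, and Lemma 3(i) applies again. ∎

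### 4.3. Stability of the traps

Call an infinite schedule *$\gamma$-cold after $s$* if $e^{-1/D_t}\le t^{-\gamma}$ for all $t>s$. Put $k(\gamma)=\lceil6/(\gamma\delta)\rceil$. In Lemmas 6 and 7 we assume that $s$ is large and even, that the schedule is $\gamma$-cold after $s$, and that $k=k(\gamma)$.

Let $B=B_0+4k$. A trap is *safe* if $x(s)$ is identically $+1$ or identically $-1$ on $K$, and $Y<B$ after every later single update.

**Lemma 6.** *The expected number of unsafe traps is at most $CN(f_s+D_s+1/s)$.*

*Proof.* Lemma 4 and (4) bound the number of traps that fail at step $s$. A single update changes $Y$ by at most four, so any other unsafe trap passes through
$$B\le Y<B+4.\tag{6}$$
Let $\Lambda$ be the box of spins inside $\partial\Omega_R$.

*First, (6) is followed with probability at least $c$ by $k$ relaxations in $\Lambda$ within a bounded number $w$ of steps.* We prescribe the updates in $\Lambda$ in rounds $j=0,\dots,k-1$. Each round ends at the next relaxation in $\Lambda$.

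If all variables in $\Lambda$ are $\pm1$, we carry out the tie flips of Lemma 5 with $r=4j$, and keep every other optimal value. Otherwise we just keep all optimal values. Either way, a relaxation occurs within a bounded number of steps. Each prescribed outcome has probability at least $1/m$.

The tie flips conserve $X_{4j+4}\ge X_{4j}$, and the relaxation changes it by at most four. So round $j$ starts with $X_{4j}\ge B-4j>B_0$. A round raises $Y$ by at most $4(Y+4)^2+4$, so $Y<a/2$ throughout if $a$ is large. Lemma 5 thus applies in every round that needs it.

*Second, $k$ relaxations so close together are rare.* Fix $k$ updates in $\Lambda$ during steps $t,\dots,t+w$, and let the earliest be at step $u$. Condition on $x(u),x(u+1),\dots$ and on the old values at the other listed updates of step $u$. This determines whether the other $k-1$ updates are relaxations.

Given the other sublattice, the old values are independent of the future. By the chain rule, the conditional relative entropy $I$ of the remaining old value with respect to (1) has mean at most $I_u(\Lambda)$. Let $q$ be its conditional probability of not being optimal. The variational inequality for relative entropy gives $\theta q\le I+e^\theta\varepsilon_u$ for all $\theta>0$. With $\theta=\delta/(2D_u)$,
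$$q\le CD_uI+Ce^{-\delta/(2D_t)}.$$
Iterating, the probability that all $k$ updates are relaxations is at most
$$C\sum_{u=t}^{t+w}D_uI_u(\Lambda)+Ce^{-k\delta/(2D_t)}.$$
The last term is at most $Ct^{-3}$. Sum over the boundedly many lists, over $t>s$ and over the traps, and use (5). ∎

We next show that a safe trap hides its centre from the rest of the lattice. This needs three tools. Call a site of $K$ *wrong* if its value is not $+1$.

**Closure.** The closure of a finite set of sites is obtained by repeatedly adding sites with at least two neighbours in the set. It is a union of rectangles at mutual lattice distance at least three [19]. Each rectangle is the closure and the bounding box of the part of the set inside it. No two adjacent rows or columns of the rectangle miss that part. So a set of at most $n$ sites gives rectangles with sides less than $2n$.

**Epochs.** A random number $U$ is a *fault* if it is within $\varepsilon_t$ of $0$, $\frac12$ or $1$. Any other number produces an optimal value. In particular, without a fault, a site with four positive bonds can be given a wrong value only if it has two wrong neighbours.

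A *reset* is a block of $10a$ steps in which all numbers used in $K$ exceed $\frac12$ and are not faults. During a reset, every update with $h_i\ge0$ gives $+1$.

The interval $(t,t+\ln^2t]$ contains $k$ or more faults in $K$ with probability at most $(C\varepsilon_{t+1}\ln^2t)^k$. It contains no reset with probability at most $Ce^{-c\ln^2t}$. With probability at least $1-C/s$, neither happens for any $t\ge s$. We then call the numbers *regular*. Time after $s$ then splits into *epochs*, each of which has fewer than $k$ faults and ends with a reset.

**Erosion.** A site has $h_i\ge0$ if its upper and right neighbours are $+1$ and joined to it by positive bonds. A reset thus turns a rectangle surrounded by $+1$ into $+1$, diagonal by diagonal, and any corner can serve as the starting point.

Let $Q$ be $W$ together with a frame of width one. It contains all negative bonds of $K$. If a rectangle contains $Q$, we erode separately its parts above, below, left and right of $Q$. All its sites outside $Q$ become $+1$.

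Now put $n=4B^2+k+|Q|$, and let $K_0$ be $Q$ with a frame of width $3n$. For a pattern $z$ on $Q$, let $y$ be the algorithm run on $K_0$ alone, with fixed values $+1$ outside. It starts at step $s$ from $z$ on $Q$ and $+1$ elsewhere. For $u\ge s$ define
$$\pi(z,u)=P\big(y(t)\text{ has a value }-1\text{ in }W\text{ for all }t\ge u\big).$$
In the full system, call a trap *blocked* if $\sigma(t)$ is non-constant on $K$ for all $t\ge u$.

**Lemma 7.** *There is a number $A$, depending only on $\ell$ and $\lambda$, with the following property. For every $z$ and every event $\mathcal E$ determined by the values outside $K$ from step $s$ on,*
$$P(\mathcal E,\text{ blocked})\ge ce^{-A/D_s}\big[\pi(z,u)\,P(\mathcal E,\text{ safe})-C/s\big].$$

*Proof.* By symmetry it suffices to treat $x(s)=+1$ on $K$. Start a second copy $x'$ from $x(s)$, with the values on $Q$ replaced by $z$. Outside $K_0$ it uses the same random numbers as $x$. Inside $K_0$ it uses fresh ones, which also drive $y$. Thus $y$ is independent of $x$.

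Changing the outcomes on $Q$ in the sweep ending at $s$ alters at most $5|Q|$ factors of a path probability. Each factor lies between $e^{-(8+\lambda)/D_s}/m$ and $1$. With $A=5(8+\lambda)|Q|$, the true law from step $s$ on is therefore at least $ce^{-A/D_s}$ times the law of $x'$ on the event considered.

Suppose that the trap is safe for $x$ and that the two sets of numbers together are regular. We claim that, at all times, $x'=x$ outside $K$, $x'=y$ on $Q$, and $x'=+1$ somewhere in $K$. The lemma follows from this claim.

*Size of the wrong set.* In $x$, fewer than $B+2\ell\le2B$ bonds of $K$ join opposite signs. So fewer than $2B$ rows and $2B$ columns contain both signs, and one sign occurs at most $4B^2$ times. This is the minus sign at step $s$, and single updates cannot exchange the two roles. Values other than $\pm1$ come from recent faults, so there are fewer than $k$ of them. Hence the set $\xi$, consisting of $Q$ and the wrong sites of $x$, has at most $n$ elements.

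Let the *depth* of a site be its distance from the complement of $K$, in the maximum norm. The closure of $\xi$ can grow only through a fault or an update at depth one. Its new sites are then at distance less than $2n$ from the updated site.

*Induction over epochs.* Assume that an epoch starts with these properties, which hold at step $s$:

- $x'=x$ outside $Q$, and $x'=y$ on $K_0$;
- all wrong sites of $x$ lie in $Q$ or at depth at most $5n$.

During the epoch, the wrong sites of $x$ lie in $Q$, at depth at most $7n$, or within $2n$ of a fault. There are fewer than $k$ faults. So we can choose $d$, with $7n+1<d\le7n+2+k(4n+3)$, such that no fault has depth within $2n+1$ of $d$. Then $x=+1$ at depths $d$ and $d+1$ throughout the epoch.

Let $Z$ be the closure of $Q$ and the faults deeper than $d$. For large $a$, both $Z$ and $K_0$ lie deeper than $d+1$. Update by update, the following statements persist:

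- $x'=x$ outside $K$ and at depth at most $d$, since these sites see the same neighbours and numbers in both copies.
- The wrong sites of $y$, and those of $x'$ deeper than $d$, lie in $Z$, since $Z$ is closed and contains all faults there.
- $x'=y$ on the rectangle of $Z$ that contains $Q$, since it lies in $K_0$ and is surrounded by $+1$ in both.

This proves the claim during the epoch. The final reset erodes $Z\setminus Q$ in $x'$ and $y$.

During that reset, the closure of $\xi$ gains no sites deeper than $2n$. Those of its rectangles that reach beyond depth $5n$ lie deeper than $3n$. They stay surrounded by $+1$ and are eroded, apart from $Q$. This restores the induction hypothesis. ∎

It remains to study the isolated system $y$. The path reversal below is the one behind Crooks' relation [20]. Related lower bounds for finite systems are given in [10].

**Lemma 8.** *Let the schedule be $\gamma'$-cold after $u\ge s$, with $u$ large and $\ell\ge2k(\gamma')+4$. Then $\pi(z,u)\ge ce^{-4/D_u}$ for some $z$. If $u=s$, then $\pi(z,u)\ge\frac12$ for some $z$.*

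*Proof.* Let $y^*$ be $-1$ on $W$ and $+1$ elsewhere.

Suppose first that $y(u)=y^*$, and reverse the signs of the variables in $W$. The state is now all $+1$, and the negative bonds cross the left and right sides of $W$. Their ends form two rectangles $T_1,T_2$, separated by $\ell-2$ columns.

Generate the process in these variables. With probability at least $1-C/u\ge\frac12$, its numbers are regular, with $k(\gamma')$ in place of $k$. In an epoch that starts from all $+1$, the wrong sites stay in the closure of $T_1$, $T_2$ and the faults. Two adjacent columns between $T_1$ and $T_2$ contain no fault. So $T_1$ and $T_2$ lie in different rectangles of the closure, and some site of $W$ remains $+1$.

The reset restores all $+1$. To see this, cut the rectangle containing $T_i$ along the line of negative bonds. Erode the right part from its upper right corner and the left part from its upper left corner. In the original variables, $W$ therefore always contains a value $-1$. This settles the case $u=s$.

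For $u>s$, measure the energy $V$ of the isolated system from the all-plus state in the original variables. This state is a minimum, since pairing the corners of $W$ needs $2\ell$ edges. So $V\ge0$ and $V(y^*)=4$. The transition matrix $P_t$ of step $t$ satisfies detailed balance at $D_t$. For a path $y_s,\dots,y_u=y^*$, summation by parts and monotonicity of $D_t$ give
$$\prod_{t=s+1}^u\frac{P_t(y_{t-1},y_t)}{P_t(y_t,y_{t-1})}=\exp\Big[-\sum_{t=s+1}^u\frac{V(y_t)-V(y_{t-1})}{D_t}\Big]\ge e^{-4/D_u}.\tag{7}$$

Run the chain from $y^*$ with the matrices $P_u,\dots,P_{s+1}$. With probability at least $c$, every update with $h_i\ge0$ in its last $10a$ steps gives $+1$. By erosion, it then ends with $+1$ outside $Q$. If there are fewer than $10a$ steps, the same prescription keeps those sites at $+1$ throughout.

Sum (7) over these paths. There are only $m^{|Q|}$ patterns on $Q$, so some $z$ leads to $y(u)=y^*$ with probability at least $ce^{-4/D_u}$. The first part completes the proof. ∎

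### 4.4. Dependence on the number of sweeps

*Proof of Theorem 1.* Fix $\alpha\in(0,1)$. For (b), take it so small that $\tau^\alpha\le N$. Choose, in this order,
$$\gamma'=\alpha/16,\qquad\ell=2k(\gamma')+4,\qquad\gamma=\min\{\gamma',\alpha/(4A)\},\qquad k=k(\gamma).$$
This is possible because $A$ does not depend on $k$ or $a$. Fix bonds with at least $pN$ traps.

Renumber the steps as $\tau+1,\dots,2\tau$. Let $s\le u$ be the last steps with
$$e^{1/D_s}\le(2\tau)^\gamma,\qquad e^{1/D_u}\le(2\tau)^{\gamma'}.$$
For $b\ge2/\gamma$, the steps violating the first inequality contribute $o(1)$ to (2). Hence $s$ exists, $D_s\to0$, and $f_s\to0$ by Lemma 2.

Continue the schedule beyond $2\tau$ so that it is $\gamma$-cold after $s$ and $\gamma'$-cold after $u$. By Lemma 6, the expected number of unsafe traps is $o(N)$. Since $s\ge\tau$, Lemmas 7 and 8 give, uniformly in the trap $g$ and the event $\mathcal E$,
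$$P(\mathcal E,\ g\text{ blocked})\ge c\tau^{-\alpha/2}\big[P(\mathcal E,\ g\text{ safe})-o(1)\big].\tag{8}$$

For (a), let $\mathcal E$ be the sure event and sum over $g$. By Lemma 4, the final residual energy is at least $c\tau^{-\alpha/2}$. The bonds considered have probability tending to one, so (a) follows.

For (b), Lemma 1 bounds the probability of a GS before step $u$ by $\tau\exp(-cN\tau^{-\alpha/2})$, which tends to zero. Let $q$ be the probability of a GS at step $u$ or later, and let $\mathcal E_g$ be the event that no trap other than $g$ is blocked.

By Lemma 4, visiting such a GS implies $\mathcal E_g$ for every $g$. The events "$\mathcal E_g$ holds and $g$ is blocked" are disjoint. Summing (8) therefore gives
$$1\ge c\tau^{-\alpha/2}N\,[pq-o(1)].$$
Since $\tau^{\alpha/2}\le\sqrt N$, we obtain $q\to0$. ∎

*Proof of Theorem 2.* If (3) holds, Lemma 2 and (4) give $e(t)\to0$. If $D_t$ does not tend to zero, Lemma 1 gives $\liminf e(t)>0$.

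Suppose finally that $\sum_te^{-b/D_t}<\infty$ for some $b$. By monotonicity, $te^{-b/D_t}$ is bounded. So the schedule is $\gamma$-cold after every large $s$, with $\gamma=1/(2b)$. Take $k=k(\gamma)$ and $\ell=2k+4$.

Assume that $\liminf e(t)=0$. By (4) and the monotonicity of $f_t$, we can fix an even $s$ for which the bond average of $f_s+D_s+1/s$ is as small as we like for large $L$. By Lemma 6, the mean number of safe traps is then at least $pN/2$.

Lemmas 7 and 8, with $u=s$, show that the mean number of blocked traps is at least
$$ce^{-A/D_s}N\,(p/4-C/s).$$
This is a fixed positive multiple of $N$. By Lemma 4, $e(t)$ is bounded away from zero for all $t\ge s$, a contradiction. ∎

## 5. Conclusions

The exponential effort observed in [3] holds at every fixed diffusion constant, and gradual cooling does not reduce it to a polynomial one. The value of $D$ that minimizes the energy error tends to zero with the budget. A size-independent schedule reaches the GS energy per spin exactly under condition (3), which is Hajek's condition [9] imposed for every barrier height.

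Power laws of the kind reported in [5, 6] cannot be asymptotic for the dynamics studied here. Our proofs are for heat-bath updates in sublattice order, whereas [6] used Metropolis updates at random sites. The traps are also extremely rare, so the theorems do not conflict with fits on accessible lattices.

Theorem 1 gives no explicit superpolynomial rate. It does not cover size-dependent quenches that violate (2), reheating, a growing number of restarts, or parallel tempering. These cases are left open here.
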